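\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An Explicit thin-thick Decomposition\\ for Hardy Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with smaller constants, of M\"uller's thin-thick
decomposition for Hardy martingales. The decomposition is defined by a closed
formula. Its estimates follow from the subharmonicity of $\re\sqrt f$,
Parseval's identity and Doob's $L^2$ inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\T$ for the unit circle and $m$ for normalized arc length. Give $\T^\N$
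the product measure, and let $\E_k$ be conditional expectation with respect to
the first $k$ coordinates. An integrable martingale $F=(F_k)_{k=1}^n$ for this
filtration, with $F_0=\E F_1$, is a \emph{Hardy martingale} if its differences
$\Delta F_k=F_k-F_{k-1}$ satisfy
\[
\Delta F_k(x,\cdot)\in H^1_0(\T)\qquad\text{for almost every }x\in\T^{k-1}.
\]
Such martingales were used by Bourgain \cite{b1} and named by Garling
\cite{gar}. The monograph \cite{book} gives an account of their applications.

M\"uller \cite[Theorem 3.2]{m1} showed that $F$ is a sum $G+B$ of two Hardy
martingales with
\begin{equation}\label{i1}
\E\Big(\sum_{k=1}^n\E_{k-1}|\Delta G_k|^2\Big)^{1/2}
+\E\sum_{k=1}^n|\Delta B_k|\le C_1\E|F_n|
\end{equation}
and
\begin{equation}\label{i2}
|\Delta G_k|\le A_0|F_{k-1}|,\qquad k\le n.
\end{equation}
His constants are $A_0=4/\alpha_0$ and $C_1=16\sqrt{10}/\alpha_0^2$, where
$\alpha_0>0$ is a constant in Bourgain's complex convexity inequality
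\begin{equation}\label{cc}
\int_\T(|z|^2+\alpha_0^2|h|^2)^{1/2}dm\le\int_\T|z+h|\,dm,
\qquad z\in\C,\ h\in H_0^1(\T).
\end{equation}
The case $z=0$ forces $\alpha_0\le1$, so these constants satisfy $A_0\ge4$ and
$C_1>50$.

Here we prove \eqref{i1} and \eqref{i2} with $A_0=1$ and $C_1=10$, by taking
\begin{equation}\label{formula}
\Delta G_k=\frac{|F_{k-1}|\,\Delta F_k}{(u_k+iH_ku_k)^2},
\qquad u_k=\big(|F_{k-1}|+|\Delta F_k|\big)^{1/2}.
\end{equation}
The operator $H_k$ is the Hilbert transform in the $k$-th variable, and
$\Delta G_k=0$ where $F_{k-1}=0$.

The proof in \cite{m1} constructs $G$ by stopping Brownian motion and applying
the projection theorem of Varopoulos \cite{var}. It then uses \eqref{cc},
Bourgain's iteration method, the inequality of B.~Davis, and the square
function estimate for Hardy martingales. The later proofs in \cite{m2,m3}
keep the Brownian construction and the iteration, and estimate $B$ by testing
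against outer functions; \cite{m3} also treats Banach space valued
martingales, which we do not. None of these tools is needed below. In
particular \eqref{cc} and the square function estimate are not inputs; they
are recovered in Section~\ref{app}.

Our argument rests on one observation. The function
$u=(|z|+|h|)^{1/2}$ satisfies
\[
\big\|u-|z|^{1/2}\big\|_2^2\le\|z+h\|_1-|z|,
\]
and this single $L^2$ bound controls both parts of the decomposition. Along a
martingale, the expectations of the right hand sides telescope.

\paragraph{Sources of the ideas.}
The subharmonicity of $\re\sqrt f$ is classical. Brevig and Seip \cite{bs}
used it, in the form \eqref{mean} below, to compute the norm of the backward
shift on $H^1$. Truncating an analytic function by a power of $1/(u+iHu)$ is a
device of Bourgain and Kislyakov \cite{b2,kis}; see \cite{my} for related
truncations by outer functions. The maximal inequality \eqref{max} is
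Garling's \cite{gar}, who has the better constant $e$. Bounding a square
function by the geometric mean of $\E|F_n|$ and $\E\max_k|F_k|$ goes back to
\cite{b1}. What we add is the choice \eqref{formula}, which reduces the theorem
to these few ingredients.

\section{Basic Square Root Estimate}

We identify a function in $H^p(\T)$ with its analytic extension to the unit
disk, and write $H_0^p(\T)$ for the functions in $H^p(\T)$ that vanish at the
origin. For $z\in\C$ and $h\in H_0^1(\T)$ put
\[
\delta(z,h)=\int_\T|z+h|\,dm-|z|\ \ge0 .
\]

\begin{lemma}\label{root}
If $z\in\C$ and $h\in H_0^1(\T)$, then
\begin{equation}\label{r1}
\int_\T\Big((|z|+|h|)^{1/2}-|z|^{1/2}\Big)^2dm\le\delta(z,h)
\end{equation}
and
\begin{equation}\label{r2}
|z|^{1/2}\le\int_\T|z+h|^{1/2}dm .
\end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial for $z=0$. Otherwise divide by $z$, and so assume
$z=1$. Let $f=1+h$ and let $s=\sqrt f$ be the principal square root, taken
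pointwise. The function
\[
\re s=\Big(\frac{|f|+\re f}{2}\Big)^{1/2}
\]
is continuous and non-negative in the disk. Near a point where it is positive,
$f$ omits $(-\infty,0]$, so $\re s$ is harmonic there. At a point where it
vanishes, the sub-mean value inequality is obvious. Thus $\re s$ is
subharmonic, and $\int_\T\re s(t\zeta)\,dm(\zeta)\ge\re s(0)=1$ for $0<t<1$.
Let $t\to1$. Since $f(t\,\cdot)\to f$ in $L^1(\T)$ and
$|\re\sqrt w-\re\sqrt{w'}|\le|w-w'|^{1/2}$, we obtain
\begin{equation}\label{mean}
\int_\T\re s\,dm\ge1 .
\end{equation}
This contains \eqref{r2}. It also gives
\[
\int_\T|s-1|^2dm=\int_\T\big(|f|-2\re s+1\big)\,dm\le\delta(1,h).
\]
Finally $h=2(s-1)+(s-1)^2$, so $1+|h|\le(1+|s-1|)^2$. Hence
$0\le(1+|h|)^{1/2}-1\le|s-1|$, and \eqref{r1} follows.
\end{proof}

\section{Truncating Hardy Martingales}\label{hardy}

We recall two standard facts, state the main theorem and its one-variable
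version, and then prove both.

\paragraph{The Hilbert Transform.}
Let $H$ be the Fourier multiplier with symbol $-i\,\mathrm{sign}(j)$. It
annihilates constants and, by Parseval's identity, is a contraction on
$L^2(\T)$. If $u\in L^2(\T)$ is real, then $Hu$ is real, $u+iHu\in H^2(\T)$,
and in the disk the real part of $u+iHu$ is the Poisson integral of $u$.
See \cite{garnett}.

\paragraph{Doob's Inequality.}
Every non-negative, square integrable submartingale $(X_k)_{k=0}^n$ satisfies
$\E\max_kX_k^2\le4\E X_n^2$. See \cite{doob}.

\begin{theorem}\label{main}
Let $F=(F_k)_{k=1}^n$ be a Hardy martingale. Define $G$ by $G_0=F_0$ and
\eqref{formula}, and put $B=F-G$. Then $G$ and $B$ are Hardy martingales with
the following properties.
\begin{enumerate}
\item Integral bounds:
\begin{equation}\label{t1}
\E\Big(\sum_{k=1}^n\E_{k-1}|\Delta G_k|^2\Big)^{1/2}\le4\E|F_n|,
\qquad
\E\sum_{k=1}^n|\Delta B_k|\le6\E|F_n| .
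\end{equation}
\item Pointwise bounds:
\begin{equation}\label{t2}
|\Delta G_k|\le\min\{|F_{k-1}|,|\Delta F_k|\},\qquad k\le n .
\end{equation}
\end{enumerate}
\end{theorem}

\paragraph{Comments.}
The theorem gives \eqref{i1} and \eqref{i2} with $C_1=10$ and $A_0=1$, hence
also with the constants of \cite{m1}. In addition, \eqref{t2} shows that $G$
is differentially subordinate to $F$.

\medskip
Each martingale difference is split by the following result on the circle.

\begin{theorem}\label{circle}
Let $z\in\C$, $h\in H_0^1(\T)$ and $\delta=\delta(z,h)$. If $z\ne0$, put
\[
u=(|z|+|h|)^{1/2},\qquad \psi=u+iHu,\qquad g=|z|\,h/\psi^2 .
\]
If $z=0$, put $g=0$. Then $g\in H_0^\infty(\T)$, and
\[
|g|\le\min\{|z|,|h|\},\qquad
\int_\T|g|^2dm\le4|z|\delta,\qquad
\int_\T|h-g|\,dm\le6\delta .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{circle}]
If $z=0$, then $\delta=\|h\|_1$ and the claims are clear. By homogeneity we
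may now assume $|z|=1$. Then $u\ge1$, so $\re\psi\ge1$ in the disk. Thus
$1/\psi\in H^\infty(\T)$ and $g\in H_0^1(\T)$. On $\T$ we have $|\psi|\ge u$,
and therefore
\[
|g|\le\frac{|h|}{1+|h|}\le\min\{1,|h|\}.
\]
In particular $g\in H^\infty_0(\T)$.

Since $|h|=u^2-1$, we have $|h/\psi|\le(u^2-1)/u\le2(u-1)$. Consequently
\[
|g|\le2(u-1),\qquad
|h-g|=\Big|\frac h\psi\Big|\,\Big|1+\frac1\psi\Big|\,|\psi-1|
\le4(u-1)|\psi-1| .
\]
Lemma~\ref{root} says that $\|u-1\|_2^2\le\delta$. As
$\psi-1=(u-1)+iH(u-1)$, it follows that $\|\psi-1\|_2^2\le2\delta$. Hence
$\|g\|_2^2\le4\delta$ and, by the Cauchy--Schwarz inequality,
$\|h-g\|_1\le4\sqrt2\,\delta\le6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $u_k$ belongs to $L^2(\T^k)$, so \eqref{formula} defines a
measurable function on $\T^k$. For almost every $x\in\T^{k-1}$, the section
$\Delta G_k(x,\cdot)$ is the function $g$ that Theorem~\ref{circle} assigns to
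$z=F_{k-1}(x)$ and $h=\Delta F_k(x,\cdot)$. This proves \eqref{t2} and shows
that $G$ and $B$ are Hardy martingales. It also gives
\begin{equation}\label{step}
\E_{k-1}|\Delta G_k|^2\le4|F_{k-1}|\,\delta_k,\qquad
\E_{k-1}|\Delta B_k|\le6\delta_k,
\end{equation}
where $\delta_k=\E_{k-1}|F_k|-|F_{k-1}|\ge0$. By telescoping,
\begin{equation}\label{tele}
\E\sum_{k=1}^n\delta_k=\E|F_n|-|F_0|\le\E|F_n| ,
\end{equation}
and the bound for $B$ in \eqref{t1} follows.

Put $F^*=\max_{0\le k\le n}|F_k|$. By \eqref{r2} the sequence $|F_k|^{1/2}$ is
a submartingale, so Doob's inequality yields
\begin{equation}\label{max}
\E F^*\le4\E|F_n| .
\end{equation}
From \eqref{step}, the Cauchy--Schwarz inequality, \eqref{tele} and
\eqref{max} we conclude that
\[
\begin{aligned}
\E\Big(\sum_{k=1}^n\E_{k-1}|\Delta G_k|^2\Big)^{1/2}
&\le2\,\E\Big(F^*\sum_{k=1}^n\delta_k\Big)^{1/2}\\
&\le2\,(\E F^*)^{1/2}\Big(\E\sum_{k=1}^n\delta_k\Big)^{1/2}
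\le4\E|F_n| .
\end{aligned}
\]
This is the bound for $G$ in \eqref{t1}.
\end{proof}

\section{Further Applications}\label{app}

The proof of the main theorem is complete. We add that two known inequalities,
both used as ingredients in \cite{m1}, follow directly from Lemma~\ref{root}.

\subsection{Complex Convexity}

Inequality \eqref{cc} is due to Bourgain \cite{b1}. In \cite{m1} it is derived
from It\^o's formula, with $\alpha_0^2=1/6$.

\begin{prop}
Inequality \eqref{cc} holds with $\alpha_0^2=1/3$.
\end{prop}

\begin{proof}
We may assume $|z|=1$. Put $r=(1+|h|)^{1/2}-1$, so that $|h|=2r+r^2$. Then
\[
(1+r^2)^2-\big(1+\tfrac13|h|^2\big)=\tfrac23r^2(1-r)^2\ge0 .
\]
Hence $(1+\frac13|h|^2)^{1/2}\le1+r^2$. Integrate and use \eqref{r1}.
\end{proof}

\subsection{The Square Function Estimate}

Apart from the value of the constant, the next estimate is due to Bourgain
\cite{b1} and Garling \cite{gar}.

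\begin{prop}
Every Hardy martingale $F=(F_k)_{k=1}^n$ satisfies
\[
\E\Big(\sum_{k=1}^n|\Delta F_k|^2\Big)^{1/2}\le5\E|F_n| .
\]
\end{prop}

\begin{proof}
Put $r_k=u_k-|F_{k-1}|^{1/2}$ and $R=\sum_{k=1}^nr_k^2$. By \eqref{r1} and
\eqref{tele} we have $\E R\le\E|F_n|$. Since
$|\Delta F_k|=2|F_{k-1}|^{1/2}r_k+r_k^2$, the triangle inequality in $\ell^2$
gives
\[
\Big(\sum_{k=1}^n|\Delta F_k|^2\Big)^{1/2}\le2(F^*R)^{1/2}+R .
\]
Take expectations, and apply the Cauchy--Schwarz inequality and \eqref{max}.
\end{proof}

\end{document}
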